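\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{One-Loop Tensor Integrals without\\ Inverse Gram or Cayley Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact representation of one-loop tensor integrals which contains neither inverse Gram nor inverse Cayley determinants. It holds for any rank and for real or complex masses. The boxes of scattering and decay processes become one-dimensional integrals over logarithms and their divided differences, and no multiplicity requires more than two integrations. Under an explicit condition, which is generic for massive lines even where both determinants vanish, we prove that all terms of the box formula are bounded and that Gaussian quadrature converges geometrically, also above threshold. As applications we treat the infrared divergent triangles and boxes and a massive box at forward scattering.
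\end{abstract}

\section{Introduction}

Predictions for multi-particle final states at the LHC rest on automated one-loop programs, which have to be reliable throughout phase space. Their weak point is the reduction to scalar integrals~\cite{PV}, where inverse Gram determinants appear although the amplitude is regular. In the approach of Reiter et al.~\cite{Reiter} the numerator is reconstructed as a tensor~\cite{Heinrich}, and unstable points are passed to the library Golem95~\cite{Golem}. There, Gram determinants are avoided by keeping non-scalar basis integrals, while inverse Cayley matrices remain in the coefficients~\cite{Binoth}.

For massless propagators these basis integrals have stable one-dimensional representations. Guillet, Pilon, Rodgers and Zidi extended them to triangles with general complex masses, treating the simultaneous vanishing of both determinants separately~\cite{GPRZ}. They deferred the box to a companion article, which to our knowledge has not appeared. Later work expresses the scalar box through ratios of Gram and Cayley determinants~\cite{GPSZ}.\footnote{We recall that four-point basis functions are also studied in Ref.~\cite{Zidi}, which we have not been able to consult.}

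The other established remedy is to expand in small determinants~\cite{DD,FR}. Collier tries several expansions and returns its best estimate if none reaches the target accuracy~\cite{Collier}. OpenLoops~2 combines expansions with higher precision~\cite{OL}. The semi-numerical methods of Refs.~\cite{DD,FPPU} trade the Gram for the Cayley determinant. Direct integration avoids both, but a box then needs three integrations~\cite{Binoth,NS}. For this route, stretched exponential convergence has recently been proved in Euclidean kinematics~\cite{Doelz}.

In Section~\ref{sec:method} we remove both determinants from the general box while keeping a single integration. We then extend the construction to any number of legs and study its convergence. The use of a light-like direction in Feynman parameter space goes back to 't~Hooft and Veltman~\cite{tHV}, and divided differences have been used to cancel spurious poles in loop-tree duality~\cite{cLTD}. The new ingredients are a foliation of the simplex by parabolic slices and a rational substitution which integrates each slice without dividing by any of its coefficients. Applications follow in Section~\ref{sec:applications}.

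\section{Method}
\label{sec:method}

\subsection{A Determinant-Free Representation for Tensor Integrals}

We use the propagators $D_i=(q+r_i)^2-m_i^2+i\delta$ in $n=4-2\eps$ dimensions, with real four-vectors $r_i$ and $\im m_i^2\le0$. Let $\Delta$ be the simplex $x_i\ge0$, $\sum x_i=1$, with vertices $e_i$. We define $r(x)=\sum x_ir_i$ and
\begin{equation}
F(x)=x^TYx-i\delta,\qquad Y_{ij}=\tfrac12\left[m_i^2+m_j^2-(r_i-r_j)^2\right].
\end{equation}
Units are chosen such that $|Y_{ij}|\le1$. For $\delta>0$ one has $\im F<0$ on $\Delta$. Feynman parametrisation gives
\begin{multline}\label{eq:feyn}
\int\!\frac{\dd^nq}{i\pi^{n/2}}\frac{q^{\mu_1}\cdots q^{\mu_R}}{D_1\cdots D_N}
=(-1)^{N+R}\sum_{k\le R/2}\left(-\tfrac12\right)^k\Gamma(N-2-k+\eps)\\
\times\int_\Delta\dd x\,\left[(g^{\cdot\cdot})^k\,r(x)^{R-2k}\right]^{\mu_1\ldots\mu_R}F^{2+k-N-\eps},
\end{multline}
where the bracket sums over the distinct assignments of indices. The ultraviolet poles are integrals of polynomials. Without infrared divergences, a diagram through order $\eps^0$ is therefore a sum of integrals
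\begin{equation}\label{eq:I}
I=\int_\Delta\dd x\,P(x)\,\varphi(F(x)),\qquad \varphi(F)=F^{-k}\ \text{ or }\ \ln F,
\end{equation}
with polynomials $P$. These may already contain the tensor coefficients of the numerator.

We write $\psi[w_1,\ldots,w_M]$ for the divided difference of a function $\psi$, where nodes may coincide. By \emph{basic functions} we mean the constant~1, the divided differences $\ln[F(X_1),\ldots,F(X_M)]$ with $X_i\in\Delta$ and $M\ge1$, and
\begin{equation}\label{eq:H}
H=\int_0^1\!\dd\eta\,\frac{\eta^j(1-\eta)^k}{f_1(\eta)\cdots f_l(\eta)},
\end{equation}
where each $f_i$ is the restriction of $F$ to a line segment in $\Delta$. In Section~\ref{ssec:basic} we express $H$ through logarithms.

\medskip\noindent\textbf{Result 1.}
\emph{Let $\delta>0$. For arbitrary $P$, masses and momenta, $I$ is a finite sum of $d$-dimensional integrals of basic functions. Their coefficients are polynomials in the integration variables, in $\delta$ and the $Y_{ij}$, in the coefficients of $P$, and in the coordinates of finitely many points of $\Delta$. One can take $d=1$ for $N=3$. One can also take $d=1$ for $N=4$ if $(r_i-r_j)^2\ge0$ for some $i\ne j$. In all cases $d\le2$.}
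\medskip

The condition for $N=4$ holds in every decay and every collision of two particles, because some leg of the box carries only outgoing particles. No assumption is made on the rank of any Gram or Cayley matrix.

The case $N=3$ is simple. We cut the triangle into parallel segments. On each of them $F$ is a quadratic polynomial $f$, and the integral of $P\,F^{-k}$ is of the form~\eqref{eq:H}. For the logarithm we use
\begin{equation}\label{eq:log1}
\int_0^1\!\dd\eta\;p\ln f=\tilde p(1)\ln f(0)+\int_0^1\!\dd\eta\,\bigl(\tilde p(1)-\tilde p\bigr)\frac{f'}{f},
\qquad \tilde p(\eta)=\int_0^\eta p .
\end{equation}
The same argument gives $d=2$ for any box. The remaining cases are proved in Sections~\ref{ssec:cells}, \ref{ssec:slice} and~\ref{ssec:N}.

\subsection{Parabolic Slices of the Box}
\label{ssec:cells}

On vectors with $\sum u_i=0$ the matrix $Y$ reduces to the real Gram form
\[
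g(u,u')=u^TYu'=r(u)\cdot r(u').
\]
Let $(r_i-r_j)^2\ge0$, and consider the plane of such vectors supported on $i$, $j$ and a third index. On this plane $g$ takes a non-negative value. It is not positive definite, since the Minkowski metric has only one positive direction. Hence the plane contains a real $v\neq0$ with $g(v,v)=0$. The components of $v$ sum to zero and at most three are non-zero. After rescaling and relabelling we thus have
\begin{equation}
v=C_0-B_0,\qquad B_0=e_1,\quad C_0=(1-\alpha)e_2+\alpha e_3,\quad 0\le\alpha\le1 .
\end{equation}
The point $C_0$ splits $\Delta$ into two tetrahedra $(B_0,C_0,E,E')$. They have $\{E,E'\}=\{e_2,e_4\}$ and $\{e_3,e_4\}$, and volume fractions $V=\alpha$ and $1-\alpha$.

In each tetrahedron we introduce the affine function $\xi(x)=g(v,x-B_0)$, which vanishes at $B_0$ and $C_0$. Should it vanish identically, we replace it by the affine function with values $(0,0,0,1)$ at the four vertices. In both cases, every vector $u$ parallel to a plane of constant $\xi$ obeys $g(v,u)=0$. We label the vertices such that $h=\xi(E)/\xi(E')$ lies in $[-1,1]$.

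For $h\le0$ the plane $\xi=0$ meets the edge $EE'$ at $A_0=(E-hE')/(1-h)$. The tetrahedron then consists of two cones over the triangle $A_0B_0C_0$.

For $h>0$ the plane through $E$ contains $B'=(1-h)B_0+hE'$ and $C'=(1-h)C_0+hE'$. Beyond this plane lies a cone with apex $E'$. Before it the sections are trapezoids with two sides parallel to $v$, and we divide each along a diagonal.

With $\langle X,X'\rangle=(1-\tau)X+\tau X'$ we obtain the following families of triangles $ABC$, which we call \emph{cells}:
\[
\begin{array}{c|ccc|l}
 &A&B&C&J(\tau)/V\\ \hline
h\le0&\langle A_0,E\rangle&\langle B_0,E\rangle&\langle C_0,E\rangle&(1-\tau)^2\,|h|/(1-h)\\
 &\langle A_0,E'\rangle&\langle B_0,E'\rangle&\langle C_0,E'\rangle&(1-\tau)^2/(1-h)\\ \hline
h>0&\langle E,E'\rangle&\langle B',E'\rangle&\langle C',E'\rangle&(1-h)^2(1-\tau)^2\\
 &\langle C_0,E\rangle&\langle B_0,B'\rangle&\langle C_0,C'\rangle&h\tau(1-h\tau)\\
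 &\langle B_0,B'\rangle&\langle B_0,E\rangle&\langle C_0,E\rangle&h\tau(1-\tau)
\end{array}
\]
Here $J$ is the Jacobian of the parametrisation
\begin{equation}
x=A+y(B-A)+z(C-B),\qquad 0\le z\le y\le1,\quad 0\le\tau\le1 .
\end{equation}
There are at most six cells, and they cover $\Delta$ without overlap.

In every cell $C-B$ is parallel to $v$, and $B-A$ lies in a plane of constant $\xi$. The terms $z^2$ and $yz$ are therefore absent from $F$, and
\begin{equation}\label{eq:f}
F=f(y,z)=f_0+\beta y+\gamma y^2+\kappa z .
\end{equation}
The coefficients are polynomials of degree at most two in $\tau$:
\begin{align*}
f_0&=F(A),&\beta&=2A^TY(B-A),\\
\gamma&=(B-A)^TY(B-A),&\kappa&=2A^TY(C-B).
\end{align*}

The numbers $\alpha$ and $h$ may be ratios of small quantities, but they only select points of $\Delta$. If $g(v,v)$, $\xi(E)$ and $\xi(E')$ carry absolute errors of size $e$, the cells still cover $\Delta$, and the terms omitted from Eq.~\eqref{eq:f} are $\mathcal O(e)$.

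\subsection{Integration over a Slice}
\label{ssec:slice}

The restrictions of $f$ to the sides $AB$ and $AC$ are
\[
f_1(y)=f(y,0),\qquad f_2(y)=f(y,y)=f_1(y)+\kappa y .
\]
Integrating directly over $z$ would produce powers of $1/\kappa$. Instead we use the identity
\begin{multline}\label{eq:key}
\int_0^1\!\dd y\int_0^y\!\dd z\,\frac{y^az^b}{f(y,z)}\\
=\int_0^1\!\dd\eta\,\frac{f_0-\gamma\eta^2}{f_1(\eta)\,f_2(\eta)^{b+1}}
\int_\eta^1\!\dd y\;y^a\bigl[(y-\eta)(f_0-\gamma y\eta)\bigr]^b .
\end{multline}
It holds for all integers $a,b\ge0$ and all complex coefficients for which $\im f<0$ on the triangle.

To prove it we fix $y$ and substitute
\begin{equation}
z(\eta)=y-\eta\,\frac{f_2(y)}{f_2(\eta)}=\frac{(y-\eta)(f_0-\gamma y\eta)}{f_2(\eta)} .
\end{equation}
As $\eta$ runs from $y$ to $0$, the point $z(\eta)$ runs from $0$ to $y$ along a complex path. Since $f=f_2(y)-\kappa(y-z)$, the denominator factorises:
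\begin{equation}
f\bigl(y,z(\eta)\bigr)=f_2(y)\,\frac{f_1(\eta)}{f_2(\eta)},\qquad
z'(\eta)=-f_2(y)\,\frac{f_0-\gamma\eta^2}{f_2(\eta)^2}.
\end{equation}
Thus $\dd z/f=-(f_0-\gamma\eta^2)\,\dd\eta/(f_1f_2)$.

We must check that the complex path gives the same integral as the segment $[0,y]$. For $\kappa=0$ the integrand is a polynomial in $z$. For $\kappa\ne0$ it is a polynomial plus a multiple of $1/f$, so it suffices to compare the integrals of $\dd z/f=\kappa^{-1}\dd\ln f$. Both $f_1$ and $f_2$ stay in the lower half plane, and $f_1(0)=f_2(0)$. With principal logarithms, the complex path therefore gives
\[
\kappa^{-1}\bigl[\ln f_1(\eta)-\ln f_2(\eta)\bigr]_{\eta=y}^{\eta=0}
=\kappa^{-1}\bigl[\ln f_2(y)-\ln f_1(y)\bigr].
\]
The segment gives the same value, because $\im f<0$ on it. Exchanging the integrations over $y$ and $\eta$ yields Eq.~\eqref{eq:key}.

The inner integral on the right-hand side is a polynomial in $\eta$, $f_0$ and $\gamma$ with fixed rational coefficients. Hence the slice integral is a combination of the functions $H$ with polynomial coefficients. Higher powers $f^{-k}$ follow by differentiating with respect to $f_0$, which preserves this form. For the logarithm we integrate by parts,
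\begin{equation}\label{eq:log2}
(b+1)\iint y^az^b\ln f=\int_0^1\!\dd y\,y^{a+b+1}\ln f_2-\kappa\iint\frac{y^az^{b+1}}{f},
\end{equation}
and apply Eqs.~\eqref{eq:log1} and~\eqref{eq:key}. Only the integration over $\tau$ is left, which proves Result~1 for $N=4$.

For example, the scalar box in six dimensions with four arbitrary complex masses is
\begin{equation}\label{eq:box6}
\int_\Delta\frac{\dd x}{F}=\sum_{\text{cells}}\int_0^1\!\dd\tau\,J(\tau)\int_0^1\!\dd\eta\,
\frac{(1-\eta)(f_0-\gamma\eta^2)}{f_1(\eta)f_2(\eta)} .
\end{equation}
The box in four dimensions is minus the derivative of the integrand with respect to $f_0$.

\subsection{Evaluation of the Basic Functions}
\label{ssec:basic}

Partial fractions would bring back inverse differences of roots, so we evaluate $H$ in another way. Each polynomial in Eq.~\eqref{eq:H} factorises as
\[
f_i(\eta)=f_i(0)\,(1-\eta+w_+\eta)(1-\eta+w_-\eta),
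\]
with $w_++w_-=2+f_i'(0)/f_i(0)$ and $w_+w_-=f_i(1)/f_i(0)$. A vanishing leading coefficient merely gives a node $w=1$. No node lies in $(-\infty,0]$, because $f_i$ has no zero in $[0,1]$.

By inserting factors $\eta+(1-\eta)$ we may assume $M=j+k+2\ge2l$. We supplement the $2l$ nodes by $M-2l$ nodes equal to~1. The substitution $u=(1-\eta)/\eta$ gives
\begin{equation}\label{eq:dd}
H\prod_{i=1}^lf_i(0)=\int_0^\infty\!\frac{u^k\,\dd u}{\prod_{i=1}^M(u+w_i)}=(-1)^j\,\bigl(w^k\ln w\bigr)[w_1,\ldots,w_M].
\end{equation}
The last equality follows from partial fractions for distinct nodes, and in general by continuity. Thus $H$ is an elementary function.

For clustered nodes a standard technique is available~\cite{Opitz,deBoor}. Let $Z$ be the bidiagonal matrix with diagonal $w_i$ and superdiagonal~1. Then $\psi[w_1,\ldots,w_M]=\psi(Z)_{1M}$, and the logarithm is given by Briggs' geometrically convergent product
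\begin{equation}
\ln Z=(Z-1)\prod_{p\ge1}2\bigl(1+Z^{1/2^p}\bigr)^{-1}.
\end{equation}
The square root $T$ of a triangular matrix $X$ follows from $T_{ii}=\sqrt{X_{ii}}$ and~\cite{BH}
\[
T_{ij}=\Bigl(X_{ij}-\sum_{i<k<j}T_{ik}T_{kj}\Bigr)\Big/\bigl(T_{ii}+T_{jj}\bigr).
\]
Every divisor is a sum of two numbers with positive real part. Differences of nodes are never formed.

\subsection{Integrals with More than Four Legs}
\label{ssec:N}

Integrals with $N\ge5$ can be reduced to boxes without inverse Gram determinants, but other determinants then appear in denominators~\cite{Binoth,DD}. These can be avoided at the price of one more integration.

We fix the two components $r^0(x)+r^3(x)$ and $r^2(x)$. This cuts $\Delta$ into parallel polytopes, labelled by a parameter $\tau$ of dimension $d\le2$. On each polytope $F$ equals an affine function minus $\ell^2$, where $\ell$ is the component $r^1(x)$.

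The range of $\tau$ splits into finitely many convex polygons or intervals with three properties. On each of them the polytopes have a fixed combinatorial type, their vertices are affine in $\tau$, and the order of the values of $\ell$ at the vertices is fixed.

We cut the polytope at all these values of $\ell$. The new vertices are again affine in $\tau$, since the directions of the edges do not depend on $\tau$. We then triangulate each slab without adding vertices. Each resulting simplex has vertices $A_1,\ldots,A_p$ on one level of $\ell$ and $B_1,\ldots,B_q$ on the next. If $\ell$ is constant on the polytope, we triangulate it directly and divide the vertices of each simplex arbitrarily into two groups.

Put $x=(1-y)\sum\sigma_iA_i+y\sum\rho_jB_j$, with barycentric coordinates $\sigma$ and $\rho$. Then
\begin{equation}
F=F(a,b;y)=(1-y)a+yb+y(1-y)(\ell_A-\ell_B)^2 .
\end{equation}
Here $a=\sum\sigma_ia_i$ and $b=\sum\rho_jb_j$, with $a_i=F(A_i)$ and $b_j=F(B_j)$. Including the Jacobian, $P$ becomes a combination of the weights
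\[
(1-y)^Ky^L\prod_i\sigma_i^{k_i}\prod_j\rho_j^{l_j},\qquad K=p-1+\sum k_i,\quad L=q-1+\sum l_j .
\]

Let $\Phi$ be a $(K+L)$-fold primitive of $\varphi$, and set $\Psi(a,b)=\int_0^1\dd y\,\Phi(F)$. Then
\[
\partial_a^K\partial_b^L\Psi=\int_0^1\dd y\,(1-y)^Ky^L\varphi(F).
\]
The Hermite--Genocchi formula~\cite{deBoor} states that
\[
\int\dd\sigma\prod_i\sigma_i^{k_i}\;\psi^{(K)}\Bigl(\sum\sigma_ia_i\Bigr)=\prod_i k_i!\;\psi[a_1,\ldots,a_p],
\]
where the node $a_i$ is repeated $k_i+1$ times. Up to factorials, the integral over the simplex is therefore a divided difference of $\Psi$ in both $a$ and $b$.

The function $\Phi$ is a multiple of a negative power of $F$, or a multiple of $F^k\ln F$ plus a polynomial. By Eq.~\eqref{eq:log1}, $\Psi$ is a combination of $1$, $\ln a$ and integrals $\int\dd y\,y^jF^{-k}$ with polynomial coefficients.

Divided differences of polynomials are polynomials. The divided difference of $1/F$ in $a$ is $(y-1)^K/\prod_iF(a_i,b;y)$, with repeated factors for repeated nodes, and similarly in $b$. The Leibniz rule for divided differences now leaves only the $\ln[a_i,\ldots]$ and integrals whose denominators are products of the $F(a_i,b_j;y)$. The latter are the restrictions of $F$ to the segments $A_iB_j$. This completes the proof of Result~1.

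\subsection{Thresholds and Convergence of the Quadrature}
\label{ssec:conv}

We return to the box and take the limit $\delta\to0$. In a cell, $f_1$ and $f_2$ are polynomials in $(\tau,\eta)\in[0,1]^2$. At $\delta=0$ we call a point \emph{critical} for $f_j$ if
\begin{equation}
f_j=0,\qquad \eta(1-\eta)\,\partial_\eta\re f_j=0 .
\end{equation}
We call the cell \emph{regular} if two conditions hold:
\begin{itemize}
\item[(i)] There is no critical point with $\tau=0$ or $\tau=1$.
\item[(ii)] At all critical points of $f_1$ and $f_2$ with a common value of $\tau$, the derivatives $\partial_\tau\re f_j$ are non-zero and of equal sign.
\end{itemize}
All cells are regular if $F$ has no zero on $\Delta$, for instance if all lines have non-zero widths.

\medskip\noindent\textbf{Result 2.}
\emph{(a) Fix $P$, $\varphi$ and a regular cell. There are a contour for $\tau$ from $0$ to $1$ and constants $c>0$, $\varrho>1$ with the following properties, for all sufficiently close cells and kinematics. The limit $\delta\to0$ can be taken under the integral. Every single term of the integrand is bounded by $c$ on the contour. The $\nu$-point Gauss--Legendre rule has an error of at most $c\varrho^{-2\nu}$.}

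\emph{(b) For any momenta and real masses, all cells are regular after the shift $m_i^2\to m_i^2+u$, for all but finitely many real $u$.}
\medskip

By a finite covering, the constants in (a) are uniform on compact sets of regular cells, however small the determinants are.

The shift in (b) leaves the Gram matrix $G$ of the $r_i-r_4$ unchanged and adds $u\det G$ to $\det Y$. It therefore preserves both the locus $\det G=0$ and the locus $\det G=\det Y=0$. In this sense regularity is generic on each of them.

For (a) we adapt the usual contour deformation~\cite{Binoth,NS}. By (i) and (ii), the critical values of $\tau$ with positive and with negative derivative form two disjoint compact subsets of $(0,1)$. Hence there is a real polynomial $\chi(\tau)$ which vanishes at $0$ and $1$, is positive on the first set and is negative on the second. We claim that there is a smooth real function $\omega(\tau,\eta)$, vanishing at $\eta=0,1$, such that
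\begin{equation}\label{eq:def}
\chi\,\partial_\tau\re f_j+\omega\,\partial_\eta\re f_j>0\qquad\text{wherever } f_j=0,\quad j=1,2 .
\end{equation}
Near a critical point $\omega=0$ will do. Near any other zero we take a large constant with the sign of $\partial_\eta\re f_j$.

The requirements for $f_1$ and $f_2$ cannot conflict, because a common zero has $\kappa\eta=0$. If $\eta=0$, the point is critical for both. If $\kappa=0$, the two polynomials coincide as functions of $\eta$. Since condition~\eqref{eq:def} is convex in $\omega$, a partition of unity joins the local choices.

We now deform $(\tau,\eta)\to(\tau-i\lambda\chi,\,\eta-i\lambda\omega)$. On a neighbourhood of the zeros of $f_j$, Eq.~\eqref{eq:def} and $\im f_j\le0$ give
\[
\im f_j\le-\delta-c'\lambda+\mathcal O(\lambda^2),\qquad c'>0 .
\]
Outside this neighbourhood $|f_j|$ is bounded from below and changes by $\mathcal O(\lambda)$. Both estimates survive small changes of the coefficients. So there is a fixed $\lambda_0>0$ such that, for $\delta>0$, no zero is crossed while $0\le\lambda\le\lambda_0$. At $\lambda_0$ the $|f_j|$ are bounded from below uniformly in $\delta\ge0$.

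The only singularities of the integrands in Section~\ref{ssec:slice} are the zeros of $f_1$ and $f_2$. This includes the term $\ln f_0=\ln f_1(\tau,0)$. By Cauchy's theorem the integral is unchanged, with the logarithms in Eq.~\eqref{eq:dd} continued along the deformation.

After the integration over $\eta$, each term is holomorphic and uniformly bounded in a fixed neighbourhood of the $\tau$-contour, down to $\delta=0$. The contour is a polynomial image of $[0,1]$. Each term is therefore bounded in a fixed ellipse around this interval, which implies the stated error of Gaussian quadrature~\cite{Trefethen}. This proves (a).

For (b), note that the cells depend only on the momenta and that $f_j\to f_j+u$. Write $f_j=f_0+\beta_j\eta+\gamma\eta^2$. Unless $\beta_j$ and $\gamma$ both vanish identically, they have finitely many common zeros $\tau$, and we exclude the corresponding values $u=-f_0(\tau)$.

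Every remaining critical point satisfies $\theta(\tau)=-u$, where $\theta$ is one of the at most five rational functions
\[
f_0,\qquad f_0+\beta_j+\gamma,\qquad f_0-\beta_j^2/(4\gamma).
\]
At such a point $\partial_\tau f_j=\theta'(\tau)$. Regularity can thus fail only if $-u$ is the value of some $\theta$ at $\tau=0$ or $1$, a stationary value of some $\theta$, or the value at an intersection of two different functions $\theta$. These are finitely many numbers, which proves (b).

\section{Applications}
\label{sec:applications}

\subsection{Infrared Divergent Boxes and Triangles}

Diagrams with massless lines, such as those for $pp\to b\bar bb\bar b+X$, also contain infrared divergent integrals. We show that their poles can be extracted without any determinant. We put $\delta=0$, label the lines of the box cyclically, and assume $Y_{13}Y_{24}\neq0$, as in the classification of Ref.~\cite{EZ}.

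Line $i$ is \emph{soft} if $Y_{ii}=Y_{i,i\pm1}=0$. The pair $(i,i+1)$ is \emph{collinear} if $Y_{ii}=Y_{i,i+1}=Y_{i+1,i+1}=0$. We use the standard power counting~\cite{EZ,Dittmaier}. According to it, only the terms with $F^{-2-\eps}$ diverge, and they do so logarithmically at the corresponding vertices and edges of $\Delta$. An integrand which is suppressed there by a further power can be evaluated at $\eps=0$, as the limit $\delta\to0$ of Result~1. There are three cases.

\paragraph{At least one soft line.}
Every collinear pair then contains a soft line. Indeed, if line 1 is soft, a collinear pair $(2,3)$ makes line 2 soft, and a collinear pair $(3,4)$ makes line 4 soft. Let $S$ be the set of lines which are soft or belong to a collinear pair. We define
\[
c_j=\frac1{Y_{j+2,j}}\quad(j\text{ soft}),\qquad
c_j=\frac{1-c_{j'}Y_{j'+2,j}}{Y_{j+2,j}}\quad(j\text{ not soft}),
\]
where $j'$ is the soft partner of $j$. Column $j$ of $Y$ has non-zero entries only in row $j+2$ and, in the second case, in row $j'+2$. Hence $\sum_{i\in S}c_iY_{i+2,j}=1$ for all $j\in S$, and
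\begin{equation}
1=\sum_jx_j=\sum_{i\in S}c_i\,(Yx)_{i+2}+\sum_{j\notin S}\Bigl(1-\sum_{i\in S}c_iY_{i+2,j}\Bigr)x_j .
\end{equation}
We multiply the numerator by this identity. The last sum vanishes on all singular vertices and edges and gives finite integrals.

For the first sum we integrate by parts, as in Ref.~\cite{Binoth}. If $P$ is homogeneous of degree $R$,
\begin{multline}
2(1+\eps)\int_\Delta\dd x\,\frac{P\,(Yx)_k}{F^{2+\eps}}\\
=\int_{x_k=0}\dd x\,\frac{P}{F^{1+\eps}}+\int_\Delta\dd x\,\frac{\partial_kP-(R+1-2\eps)P}{F^{1+\eps}} .
\end{multline}
The right-hand side consists of a triangle and a finite box. We have divided only by $Y_{13}$ and $Y_{24}$.

\paragraph{One collinear pair and no soft line.}
Let the pair be $(1,2)$. We eliminate $x_1$ from the numerator, so that only the monomials $x_2^b$ diverge. Put $x_2=\sigma$, $x_3=\rho(1-\tau)$ and $x_4=\rho\tau$, and define
\[
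L=(1-\tau)L_3+\tau L_4,\qquad L_k=2\left[(1-\sigma)Y_{1k}+\sigma Y_{2k}\right].
\]
The function $F_0=\rho L$ has $\im F_0\le0$ and differs from $F$ by a quadratic form in $x_3$ and $x_4$. The integral of $x_2^b(F^{-2}-F_0^{-2})$ is therefore finite. Both of its terms have the form~\eqref{eq:f} on the cells constructed from $v=e_2-e_1$, so Section~\ref{ssec:slice} applies to them.

The subtracted term is
\begin{equation}
\int_\Delta\dd x\,\frac{x_2^b}{F_0^{2+\eps}}=-\frac1\eps\int_0^1\!\dd\sigma\,\sigma^b(1-\sigma)^{-\eps}\int_0^1\!\frac{\dd\tau}{L^{2+\eps}} .
\end{equation}
The last integral is a first divided difference of $-L^{-1-\eps}/(1+\eps)$. Its expansion reads
\begin{equation}\label{eq:L}
\int_0^1\!\frac{\dd\tau}{L^{2+\eps}}=\frac{1-\eps\ln L_3+\eps L_3\,\ln[L_3,L_4]}{(1+\eps)L_3L_4}+\mathcal O(\eps^2),
\end{equation}
which leaves one integration.

\paragraph{Two opposite collinear pairs and no soft line.}
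With $x_3$ and $x_4$ as before and $x_2=(1-\rho)\sigma$, one has $F=\rho(1-\rho)L$. Consider a monomial of degree $a$ in $x_1,x_2$ and degree $b$ in $x_3,x_4$. The integral over $\rho$ is the Beta function $B(a-\eps,b-\eps)$.

If $ab\neq0$, we set $\eps=0$, and the integral over $\tau$ is of the form~\eqref{eq:H}. Otherwise there is a simple pole, and the numerator is independent of $\tau$ or of $\sigma$. Then Eq.~\eqref{eq:L} or its mirror image applies.

\paragraph{Triangles.}
The divergent triangles are well known~\cite{Binoth,DD} and need only a subtraction at an end point. If line 1 is soft, then $F=\rho^2Q(\tau)$ with $\rho=1-x_1$, and the integral over $\rho$ is a Beta function. The quadratic $Q$ is either a monomial in $\tau$ and $1-\tau$, or it has at most one simple zero at an end point. If the pair $(1,2)$ is collinear and no line is soft, then $F$ is $\rho=x_3$ times an affine function.

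A remaining pole is extracted with
\[
\int_0^1\!\dd\rho\,\rho^{-1-\eps}\psi(\rho)=-\frac{\psi(0)}\eps+\int_0^1\!\dd\rho\,\rho^{-\eps}\,\psi[0,\rho].
\]
Again at most one integration over elementary functions is left.

\subsection{A Massive Box at Forward Scattering}

For a heavy-quark loop with four light-like legs one has, at $\delta=0$,
\[
F=m^2-s\,x_1x_3-t\,x_2x_4 .
\]
Here $\det G\propto st(s+t)$ and $\det Y\propto st\,[st-4m^2(s+t)]$. Both determinants vanish at $t=0$.

We take $v=e_2-e_1$, $E=e_4$ and $E'=e_3$, which gives $h=-t/s$. The same three cells serve for all physical angles. At $t=0$ two of them have $J=0$ and lie in the face $x_3=0$, where $F=m^2$. The third has
\[
f_0=m^2,\qquad \gamma=0,\qquad \kappa=-\beta=s\tau(1-\tau),
\]
and Eq.~\eqref{eq:box6} becomes
\begin{equation}
\int_\Delta\frac{\dd x}{F}=\int_0^1\!\dd\tau\,(1-\tau)^2\int_0^1\!\dd\eta\,\frac{1-\eta}{m^2-s\tau(1-\tau)\eta-i0}.
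\end{equation}
This agrees with the defining integral, as the substitution $x_3=\tau$, $x_1=(1-\tau)\eta$ shows.

For $s>4m^2$ the only critical points are at $\eta=1$ and at the two simple roots of $s\tau(1-\tau)=m^2$. All three cells are regular. By Result~2, at any fixed rank the terms stay bounded and the quadrature converges geometrically, uniformly as $t\to0$. No expansion and no change of formula is needed.

\section{Conclusion}

We have shown that one-loop boxes of any rank and with arbitrary complex masses are, in physical kinematics, one-dimensional integrals of elementary functions without inverse Gram or Cayley determinants. This provides the four-point representation left open in Ref.~\cite{GPRZ}. It also covers the four-dimensional tensor boxes themselves, so that the Cayley inverses of the reduction in Ref.~\cite{Binoth} are not needed for them. Infrared divergent boxes and triangles are included, and infrared finite integrals with any number of legs need at most two integrations.

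Two limitations should be noted. First, Result~1 holds without exception for $\delta>0$, but the bounds of Result~2 require regular cells. A massless line violates condition~(i), and the proof then covers only closed subintervals of $\tau$ on which (i) and (ii) hold. Near a non-regular point, single terms can be more singular than their sum. Second, the method has not been implemented, and we make no claim about its speed compared with existing libraries.

\begin{thebibliography}{99}
\small
\bibitem{PV} G.~Passarino and M.~Veltman, Nucl. Phys. B160 (1979) 151.
\bibitem{Reiter} T.~Reiter et al., \emph{Modern Feynman Diagrammatic One-Loop Calculations}, arXiv:1011.6632.
\bibitem{Heinrich} G.~Heinrich, G.~Ossola, T.~Reiter and F.~Tramontano, arXiv:1008.2441.
\bibitem{Golem} T.~Binoth et al., arXiv:0810.0992; G.~Cullen et al., arXiv:1101.5595.
\bibitem{Binoth} T.~Binoth, J.Ph.~Guillet, G.~Heinrich, E.~Pilon and C.~Schubert, hep-ph/0504267.
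\bibitem{GPRZ} J.Ph.~Guillet, E.~Pilon, M.~Rodgers and M.S.~Zidi, arXiv:1310.4397.
\bibitem{GPSZ} J.Ph.~Guillet, E.~Pilon, Y.~Shimizu and M.S.~Zidi, arXiv:1811.03550 and arXiv:1811.03917.
\bibitem{Zidi} M.S.~Zidi, PhD thesis, Universit\'e de Grenoble (2013).
\bibitem{DD} A.~Denner and S.~Dittmaier, hep-ph/0509141.
\bibitem{FR} J.~Fleischer and T.~Riemann, arXiv:1009.4436.
\bibitem{Collier} A.~Denner, S.~Dittmaier and L.~Hofer, arXiv:1604.06792.
\bibitem{OL} F.~Buccioni et al., arXiv:1907.13071.
\bibitem{FPPU} A.~Ferroglia, M.~Passera, G.~Passarino and S.~Uccirati, Nucl. Phys. B650 (2003) 162.
\bibitem{NS} Z.~Nagy and D.E.~Soper, hep-ph/0610028.
\bibitem{Doelz} J.~D\"olz, C.~Duhr, B.~Kova\v{c}i\'c and C.~Semper, arXiv:2610.41872.
\bibitem{tHV} G.~'t~Hooft and M.~Veltman, Nucl. Phys. B153 (1979) 365.
\bibitem{cLTD} Z.~Capatti et al., arXiv:2009.05509.
\bibitem{Opitz} G.~Opitz, Z. Angew. Math. Mech. 44 (1964) T52; A.~McCurdy, K.C.~Ng and B.N.~Parlett, Math. Comp. 43 (1984) 501.
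\bibitem{deBoor} C.~de~Boor, \emph{Divided Differences}, math/0502036.
\bibitem{BH} \AA.~Bj\"orck and S.~Hammarling, Linear Algebra Appl. 52/53 (1983) 127.
\bibitem{Trefethen} L.N.~Trefethen, SIAM Review 50 (2008) 67.
\bibitem{EZ} R.K.~Ellis and G.~Zanderighi, arXiv:0712.1851.
\bibitem{Dittmaier} S.~Dittmaier, hep-ph/0308246.
\end{thebibliography}

\end{document}
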